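\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\d}{\,\mathrm{d}}

\title[Isolation of the first Lane-Emden eigenvalue]{Isolation of the first eigenvalue of the fractional Lane-Emden equation in arbitrary bounded open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the first eigenvalue of the fractional Lane-Emden equation is isolated in every bounded open set and for every exponent $1<q<2^*_s$. The statement fails at both endpoints and, when $q<2$, in some unbounded sets of finite measure. For $q<2$ we obtain a spectral gap estimate with the optimal exponent, and the estimate extends to the fractional $p$-Laplacian with $1<q\le p$. For $q>2$ we show that positive solutions have only finitely many energy levels below any bound. This part also covers the classical Laplacian.
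\end{abstract}

\maketitle

\section{Introduction}

This work asks for which open sets and which exponents the first eigenvalue of the fractional Lane-Emden equation is isolated. Let $0<s<1$, $1<p<\infty$, $1\le q<\infty$, and let $\Omega\subset\R^n$ be a non-empty open set. Put
\[
[\phi]^p:=\iint_{\R^n\times\R^n}\frac{|\phi(x)-\phi(y)|^p}{|x-y|^{n+sp}}\d x\d y,
\qquad
\Lambda_{p,q}:=\inf_{\phi\in C_0^\infty(\Omega)}\bigl\{[\phi]^p:\|\phi\|_q=1\bigr\}.
\]
We call $\lambda$ an \emph{eigenvalue} if there is a weak solution $v\in\D^{s,p}_0(\Omega)$ of
\begin{equation}\label{eq:eig}
(-\Delta_p)^sv=\lambda|v|^{q-2}v\quad\text{in }\Omega,\qquad\|v\|_q=1;
\end{equation}
see Section \ref{sec:prel} for the definitions. We say that $\Lambda_{p,q}$ is \emph{isolated} if it is not the limit of eigenvalues $\lambda_i\ne\Lambda_{p,q}$. We write $\Lambda_q:=\Lambda_{2,q}$, and we set $p^*_s:=np/(n-sp)$ if $sp<n$ and $p^*_s:=\infty$ otherwise.

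Our main result settles the question for the fractional Laplacian in bounded open sets.

\begin{thm}\label{thm:main}
Let $n\ge1$, $0<s<1$, and $p=2$.
\begin{enumerate}
\item[(i)] If $1<q<2^*_s$, then $\Lambda_q$ is isolated for every bounded open set $\Omega\subset\R^n$.
\item[(ii)] If $q=1$ or $q=2^*_s<\infty$, then there is a bounded open set for which $\Lambda_q$ is not isolated.
\item[(iii)] If $1<q<2$, then there is a smooth unbounded open set of finite measure for which $\Lambda_q$ is not isolated.
\end{enumerate}
\end{thm}

For $1<q<2$, isolation was proved by Franzina and Licheri \cite[Thm. B]{FL} in bounded $C^{1,1}$ sets, following the local result of Brasco, De Philippis, and Franzina \cite{BDF}. Ataei and Tavakoli \cite[Thm. 1.1]{AT} extended it to bounded sets with Wiener regular boundary. Ataei \cite{A} then treated the fractional $p$-Laplacian for $1<q\le p$, again under Wiener regularity. In arbitrary bounded open sets, the case $q=p$ is due to Brasco and Parini \cite{BP}.

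Part (i) combines two theorems, each of which gives more. The first removes the boundary hypothesis from \cite{AT,A} and makes the gap quantitative. For $1\le q<p^*_s$, define the positive numbers
\[
\sigma:=sp-n+\frac{np}{q},\qquad\beta:=\frac{q\sigma}{sp}=q+\frac{n(p-q)}{sp}.
\]

\begin{thm}\label{thm:gap}
Let $0<s<1$, $1<q\le p<\infty$, and let $\Omega$ be a bounded open set. Put
\[
D:=\Lambda_{p,q}^{1/\sigma}\diam\Omega,\qquad
\kappa:=\frac{\beta}{q-1}\Bigl(n+sp+\frac nq\,(p-1-q)_+\Bigr).
\]
Then every eigenvalue $\lambda\ne\Lambda_{p,q}$ satisfies
\begin{equation}\label{eq:gap}
\lambda\ge(1+cD^{-\kappa})\Lambda_{p,q},
\end{equation}
where $c>0$ depends only on $n,s,p,q$. If $p=2$ and $1<q<2$, then the exponent
\[
\kappa=\frac{(n+2s)\,\bigl(n(2-q)+2sq\bigr)}{2s(q-1)}
\]
is optimal: there are bounded open sets, with $D$ arbitrarily large, that have an eigenvalue in $(\Lambda_q,(1+CD^{-\kappa})\Lambda_q]$, where $C=C(n,s,q)$.
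\end{thm}

The number $D$ is scale invariant, and $D\le C\diam\Omega/r$ whenever $\Omega$ contains a ball of radius $r$. As in \cite{AT}, the result rests on the long-range interaction in the operator. In \cite{AT} this interaction is evaluated at a maximum point, which requires continuity up to the boundary. We use it in the weak formulation, in the spirit of \cite{BP}. The theorem has no analogue for $s=1$ and $q<2$, by an example of Brasco and Franzina \cite{BF2}.

The second theorem concerns $q>2$. Here positive solutions need not be unique, so it is not enough to exclude sign-changing eigenfunctions. We allow $s=1$, with $[\phi]^2:=\int|\nabla\phi|^2\d x$ and the operator $-\Delta$.

\begin{thm}\label{thm:super}
Let $0<s\le1$, $p=2$, and $2<q<2^*_s$. Assume that $\D^{s,2}_0(\Omega)$ is compactly embedded in $L^2(\Omega)$, which holds if $|\Omega|<\infty$. Then, for every $\mu>0$, only finitely many eigenvalues $\lambda\le\mu$ have a non-negative eigenfunction. If $\mu<2^{1-2/q}\Lambda_q$, there are only finitely many eigenvalues $\lambda\le\mu$ altogether. In particular, $\Lambda_q$ is isolated.
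\end{thm}

For $s=1$, the problem is discussed in \cite[Sec. 1.4]{BDF}, where isolation is reported to be known when $\Lambda_q$ is simple and open for spherical shells; see also \cite{BF3}. For $s<1$ and $q$ close to $2$, simplicity is proved in \cite[Prop. 3.2]{FL}. In smooth bounded domains, isolation can be deduced from the \L ojasiewicz-Simon inequalities of Feireisl and Simondon \cite{FS} and of Akagi, Schimperna, and Segatti \cite{ASS}; see \cite[Thm. 6.2]{AS} for $C^{1,1}$ domains and \cite[Lem. 6.3]{AIM} for an application to annuli. We claim no novelty for isolation in that setting, and the use of analyticity comes from this line of work. The new point is that positive solutions are analytic in a suitable sense in \emph{any} open set as above. This follows from Lemma \ref{lem:small}, which replaces the boundary estimates. In the language of potential theory, see \cite{M}, the lemma is a small perturbation estimate for the potential $u^{q-2}$.

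We do not treat the case $p\ne2$, $q>p$, and Theorem \ref{thm:super} gives no explicit gap.

The paper is arranged as follows. Section \ref{sec:prel} fixes the notation and proves an $L^\infty$ bound. Estimate \eqref{eq:gap} is proved in Section \ref{sec:sub}, and Theorem \ref{thm:super} in Section \ref{sec:super}. Together they give Theorem \ref{thm:main}(i). Section \ref{sec:ex} contains the examples for Theorem \ref{thm:main}(ii), (iii) and for the optimality of $\kappa$.

\section{Preliminaries}\label{sec:prel}

Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $n,s,p,q$. Relations between functions hold almost everywhere, $v_\pm:=\max\{\pm v,0\}$, and $\|\cdot\|_q$ is the $L^q$ norm. In this section, $s=1$ is allowed when $p=2$.

\subsection{Function spaces}
We denote by $\D^{s,p}_0(\Omega)$ the closure of $C_0^\infty(\Omega)$ in $W^{s,p}(\R^n)$. All the sets considered below support a Poincar\'e inequality, so this is also the completion of $C_0^\infty(\Omega)$ with respect to $[\,\cdot\,]$. The space is stable under composition with Lipschitz functions vanishing at $0$. It contains every function of $W^{s,p}(\R^n)$ with compact support in $\Omega$.

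\subsection{Poincar\'e-Sobolev inequality}
Let $1\le q<p^*_s$. Every $z\in W^{s,p}(\R^n)$ with $|\{z\ne0\}|<\infty$ satisfies
\begin{equation}\label{eq:FK}
\|z\|_q^p\le C\,|\{z\ne0\}|^{\sigma/n}[z]^p.
\end{equation}
For $s=1$ this is classical. For $s<1$, we dilate so that $|\{z\ne0\}|=1$. Then $z$ vanishes on at least half of every ball of measure $2$, which gives $\|z\|_p\le C[z]$. The Sobolev embedding \cite{DPV} and H\"older's inequality now give \eqref{eq:FK}.

If $|\Omega|<\infty$, then $\D^{s,p}_0(\Omega)$ is compactly embedded in $L^q(\Omega)$. Indeed, the embedding is locally compact by \cite{DPV}, and the tails are controlled by H\"older's inequality and \eqref{eq:FK} with a larger exponent.

\subsection{Weak solutions}
For $s<1$, we set
\[
\E(v,\zeta):=\iint_{\R^n\times\R^n}\frac{|v(x)-v(y)|^{p-2}(v(x)-v(y))(\zeta(x)-\zeta(y))}{|x-y|^{n+sp}}\d x\d y.
\]
For $s=1$, we set $\E(v,\zeta):=\int\nabla v\cdot\nabla\zeta\d x$. The equation $(-\Delta_p)^sv=f$ in $\Omega$ means that $\E(v,\zeta)=\int f\zeta\d x$ for all $\zeta\in\D^{s,p}_0(\Omega)$. Supersolutions and subsolutions satisfy the corresponding inequalities for $\zeta\ge0$. When $q=1$, we require in \eqref{eq:eig} that $v\ne0$ a.e.\ in $\Omega$.

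We will often use the elementary inequality
\begin{equation}\label{eq:trunc}
[(v-t)_+]^p\le\E(v,(v-t)_+),\qquad t\ge0.
\end{equation}
Every eigenvalue satisfies $\lambda=[v]^p\ge\Lambda_{p,q}$. If $s<1$ and $v$ changes sign, then $[\,|v|\,]<[v]$, and therefore $\lambda>\Lambda_{p,q}$.

When $p=2$, we let $L$ be the self-adjoint operator in $L^2(\Omega)$ associated with $\E$, and we put $G:=L^{-1}$. By \eqref{eq:trunc}, $G$ preserves order.

The following bound is a standard application of De Giorgi's iteration; compare \cite[Prop. 3.1]{FL}. We need it separately for $v_+$ and $v_-$, with a constant independent of $\Omega$.

\begin{lem}\label{lem:bound}
Let $1<q<p^*_s$, $\lambda>0$, and let $v\in\D^{s,p}_0(\Omega)\cap L^q(\Omega)$ solve $(-\Delta_p)^sv=\lambda|v|^{q-2}v$ in $\Omega$. Then
\[
\|v_\pm\|_\infty^\beta\le C\lambda^{n/(sp)}\|v_\pm\|_q^q.
\]
\end{lem}

\begin{proof}
By symmetry, it suffices to treat $v_+\not\equiv0$. For $M>0$, put $z_k:=(v-M(1-2^{-k}))_+$ and $Y_k:=\|z_k\|_q^q$. On $\{z_{k+1}>0\}$ we have $z_k\ge2^{-k-1}M$ and $v\le2^{k+1}z_k$. By Chebyshev's inequality and \eqref{eq:trunc},
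\[
|\{z_{k+1}>0\}|\le2^{(k+1)q}M^{-q}Y_k,\qquad[z_{k+1}]^p\le\lambda2^{(k+1)(q-1)}Y_k.
\]
We insert these bounds into \eqref{eq:FK} and use $\frac qp(1+\frac\sigma n)=1+\frac{sq}n$. This gives
\[
Y_{k+1}\le C^{k+1}\bigl(\lambda^{n/(sp)}M^{-\beta}Y_k\bigr)^{sq/n}Y_k.
\]
Choose $M$ so that $\lambda^{n/(sp)}M^{-\beta}Y_0$ equals a sufficiently small constant $c$. Then $Y_k\to0$, and hence $v\le M$.
\end{proof}

\section{Isolation of the first eigenvalue for $q\le p$}\label{sec:sub}

In this section, $0<s<1$, $1<q\le p$, and $|\Omega|<\infty$. The next lemma is known, see \cite{A} and \cite[Thm. A]{FL}. We include the proof to make clear that no property of $\partial\Omega$ is used.

\begin{lem}\label{lem:sign}
If $v\ge0$ solves \eqref{eq:eig}, then $\lambda=\Lambda_{p,q}$.
\end{lem}

\begin{proof}
Let $\phi\ge0$ be Lipschitz with compact support in $\Omega$, and put $\psi_\epsilon:=\phi^p(v+\epsilon)^{1-p}$. The discrete Picone inequality \cite[Prop. 4.2]{BF1} states that
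\[
P_\epsilon(x,y):=|\phi(x)-\phi(y)|^p-|v(x)-v(y)|^{p-2}(v(x)-v(y))(\psi_\epsilon(x)-\psi_\epsilon(y))\ge0.
\]
Testing the equation with $\psi_\epsilon$ gives
\[
\iint\frac{P_\epsilon(x,y)}{|x-y|^{n+sp}}\d x\d y+\lambda\int v^{q-1}\psi_\epsilon\d x=[\phi]^p.
\]
If $v(x)=0<\phi(x)$ and $v(y)>0$, then $P_\epsilon(x,y)\to\infty$ as $\epsilon\to0$. Hence, Fatou's lemma shows that $v>0$ a.e.\ in $\{\phi>0\}$ and that $\lambda\int_{\{\phi>0\}}v^{q-p}\phi^p\d x\le[\phi]^p$. Since $\|v\|_q=1$, H\"older's inequality bounds the last integral from below by $\|\phi\|_q^p$. Thus, $\lambda\le\Lambda_{p,q}$.
\end{proof}

\begin{proof}[Proof of estimate \eqref{eq:gap}]
Let $v$ solve \eqref{eq:eig} with $\lambda>\Lambda_{p,q}$. By Lemma \ref{lem:sign}, $v$ changes sign. Replacing $\Omega$ by $t\Omega$ and $v$ by $t^{-n/q}v(\cdot/t)$ multiplies $\lambda$ and $\Lambda_{p,q}$ by $t^{-\sigma}$. So we first assume $\lambda=1$. Then $\|v\|_\infty\le C$ by Lemma \ref{lem:bound}. Changing the sign of $v$ if necessary, we also assume $\|v_+\|_q^q\ge1/2$. Put
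\[
d:=\diam\Omega,\quad m:=\max\{1,p-1\},\quad a:=d^{-n-sp}\int v_+^m\d x,\quad M:=\|v_-\|_\infty>0.
\]
If $m\le q$, the bound on $\|v\|_\infty$ gives $\int v_+^m\d x\ge c$. If $m>q$, H\"older's inequality gives $\int v_+^m\d x\ge c\,d^{-n(m-q)/q}$. In both cases,
\begin{equation}\label{eq:a}
a^{\beta/(q-1)}\ge c\,d^{-\kappa}.
\end{equation}

We test the equation with $-v_-$. The integrand of $\E(v,-v_-)$ is non-negative. When $v(x)=A>0$ and $v(y)=-B<0$, its numerator is $(A+B)^{p-1}B\ge cA^mB$, and $|x-y|\le d$. Therefore,
\[
c\,a\|v_-\|_1\le\|v_-\|_q^q\le M^{q-1}\|v_-\|_1,
\]
so that $M^{q-1}\ge ca$. On the other hand, Lemma \ref{lem:bound} gives $M^\beta\le C\|v_-\|_q^q\le CM^{q-1}\|v_-\|_1$. Since $\beta\ge q$, we obtain
\begin{equation}\label{eq:mass}
\|v_-\|_1\ge cM^{\beta-q+1}\ge c\,a^{\frac\beta{q-1}-1}.
\end{equation}

Next, we compare $v$ with $|v|$. For $0<A,B\le\|v\|_\infty$, convexity gives
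\[
(A+B)^p-|A-B|^p\ge p\max\{A,B\}^{p-2}AB\ge cA^mB.
\]
Combining this with \eqref{eq:mass} and \eqref{eq:a}, we find
\[
1-\Lambda_{p,q}\ge[v]^p-[\,|v|\,]^p\ge c\,a\|v_-\|_1\ge c\,d^{-\kappa}.
\]
In the original scale, this reads
\[
1-\frac{\Lambda_{p,q}}\lambda\ge c\,\bigl(\lambda^{1/\sigma}\diam\Omega\bigr)^{-\kappa}.
\]
This proves \eqref{eq:gap} when $\lambda\le2\Lambda_{p,q}$. When $\lambda>2\Lambda_{p,q}$, it suffices to note that $D\ge c$ by \eqref{eq:FK}.
\end{proof}

\section{Isolation of the first eigenvalue for $q>2$}\label{sec:super}

Throughout this section, the assumptions of Theorem \ref{thm:super} are in force, and constants may also depend on $\Omega$. The operator $G$ is compact in $L^2(\Omega)$, and $\Lambda_2>0$. By the Sobolev embedding, $\Lambda_q>0$ as well. We fix
\[
\max\Bigl\{2,\frac n{2s},\frac2{q-2}\Bigr\}<r<\infty,\qquad\delta:=q-2-\frac2r>0.
\]
We begin with three standard properties of $G$.

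\begin{lem}\label{lem:G}
\begin{enumerate}
\item[(i)] $\|Gf\|_\infty\le C\|f\|_r$ for all $f\in L^2(\Omega)\cap L^r(\Omega)$.
\item[(ii)] $G$ is compact from $L^2(\Omega)\cap L^r(\Omega)$ to $L^\infty(\Omega)$.
\item[(iii)] Let $f,g\in L^2(\Omega)$ with $g\ge0$, and let $f$ vanish outside a measurable set $E$. If $|Gf|\le Gg$ in $E$, then $|Gf|\le Gg$ in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
The semigroup $e^{-tL}$ is positive and is dominated by the corresponding semigroup in $\R^n$. The latter is the convolution with a probability density of $L^2$ norm $Ct^{-n/(4s)}$. Together with $\|e^{-tL}\|_{2\to2}\le e^{-\Lambda_2t}$, this gives
\[
\|e^{-tL}\|_{\infty\to\infty}\le1,\qquad\|e^{-tL}\|_{2\to\infty}\le Ct^{-n/(4s)}e^{-\Lambda_2t/2}.
\]
By interpolation, $\|e^{-tL}\|_{r\to\infty}\le Ct^{-n/(2sr)}e^{-ct}$. Integration in $t$ proves (i).

For (ii), write $G=\int_0^\tau e^{-tL}\d t+e^{-\tau L}G$. The norm of the first term from $L^r$ to $L^\infty$ tends to $0$ with $\tau$. The second term is compact from $L^2$ to $L^\infty$.

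For (iii), the function $z:=(\pm Gf-Gg)_+$ vanishes in $E$. Hence, by \eqref{eq:trunc}, $[z]^2\le\int(\pm f-g)z\d x\le0$.
\end{proof}

Let $\mathcal S$ be the set of non-negative, non-zero solutions $u\in\D^{s,2}_0(\Omega)$ of $(-\Delta)^su=u^{q-1}$ in $\Omega$. By Lemma \ref{lem:bound}, each $u\in\mathcal S$ is bounded. Hence, $u^{q-1}\in L^2(\Omega)\cap L^\infty(\Omega)$ and $u=G(u^{q-1})$. By homogeneity, the eigenvalues with a non-negative eigenfunction are exactly the numbers $\|u\|_q^{q-2}$, $u\in\mathcal S$.

The key estimate says that the region where $u$ is small contributes little to $u$, in the relative sense and uniformly in $\Omega$.

\begin{lem}\label{lem:small}
For every $u\in\mathcal S$ and $\epsilon>0$,
\[
G\bigl(u^{q-1}\one_{\{u\le\epsilon\}}\bigr)\le C\|u\|_2^{2/r}\epsilon^\delta\,u\quad\text{in }\Omega.
\]
\end{lem}

\begin{proof}
For $t>0$, the set $E_t:=\{u>t\}$ has measure at most $t^{-2}\|u\|_2^2$. By Lemma \ref{lem:G}(i), we have $G\one_{E_t}\le C\|u\|_2^{2/r}t^{-2/r}$. Consequently,
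\[
G\one_{E_t}\le C\|u\|_2^{2/r}t^{-1-2/r}u
\]
in $E_t$. By Lemma \ref{lem:G}(iii), the same inequality holds in all of $\Omega$. With $t_k:=2^{-k}\epsilon$, it follows that
\[
G\bigl(u^{q-1}\one_{\{t_k<u\le2t_k\}}\bigr)\le(2t_k)^{q-1}G\one_{E_{t_k}}\le C\|u\|_2^{2/r}t_k^\delta\,u.
\]
Summing over $k\ge1$ completes the proof.
\end{proof}

As a first consequence, $\mathcal S$ is compact with respect to uniform convergence of quotients.

\begin{prop}\label{prop:compact}
Let $u_i\in\mathcal S$ be bounded in $L^q(\Omega)$. Then, along a subsequence, there are $u\in\mathcal S$ and $\eta_i\to0$ such that $|u_i-u|\le\eta_iu$ in $\Omega$.
\end{prop}

\begin{proof}
Since $[u_i]^2=\|u_i\|_q^q$, the sequence is bounded in $\D^{s,2}_0(\Omega)$. By Lemma \ref{lem:bound}, it is bounded in $L^\infty(\Omega)$. By the compact embedding and Lemma \ref{lem:G}(ii), a subsequence converges in $L^2(\Omega)\cap L^\infty(\Omega)$ to some $u\ge0$. We have $u=G(u^{q-1})$ and $\|u\|_q^{q-2}\ge\Lambda_q$, so $u\in\mathcal S$.

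By Lemma \ref{lem:small}, we can fix $\epsilon>0$ such that $G(u_i^{q-1}\one_{\{u_i\le\epsilon\}})\le u_i/2$ for all $i$. Then the function $w_i:=G(u_i^{q-1}\one_{\{u_i>\epsilon\}})$ satisfies $u_i/2\le w_i\le u_i$. For large $i$, uniform convergence gives $w_i\le u_i\le2u$ in $\{u_i>\epsilon\}$. By Lemma \ref{lem:G}(iii), $w_i\le2u$ everywhere. Hence, $u_i\le4u$ in $\Omega$.

For fixed $t>0$, the numbers $\omega_i(t):=\|(u_i/u)^{q-1}-1\|_{L^\infty(\{u>t\})}$ tend to $0$, and
\[
|u_i^{q-1}-u^{q-1}|\le4^{q-1}u^{q-1}\one_{\{u\le t\}}+\omega_i(t)u^{q-1}.
\]
Applying $G$ and Lemma \ref{lem:small}, we get $|u_i-u|\le(C\|u\|_2^{2/r}t^\delta+\omega_i(t))u$. We let $i\to\infty$ and then $t\to0$.
\end{proof}

For the next step, we recall the curve selection lemma \cite{Lo}. Let $Z$ be a subset of a neighbourhood of $0\in\R^k$ defined by finitely many real analytic equations and inequalities, and assume that $0\in\overline Z\setminus Z$. Then there is a real analytic curve $\xi:(-1,1)\to\R^k$ with $\xi(0)=0$ and $\xi(t)\in Z$ for $0<t<1$.

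\begin{prop}\label{prop:const}
For every $u\in\mathcal S$, there is $\eta>0$ such that all $v\in\mathcal S$ with $|v-u|\le\eta u$ satisfy $\|v\|_q=\|u\|_q$.
\end{prop}

\begin{proof}
Let $X:=L^\infty(\{u>0\})$. For $h\in X$, we have $|G(u^{q-1}h)|\le\|h\|_Xu$. Hence,
\[
Ph:=u^{-1}G(u^{q-1}h)
\]
defines a bounded operator on $X$ with $P1=1$.

We claim that $P$ is compact. Put $P_th:=P(h\one_{\{u>t\}})$. By Lemma \ref{lem:small}, $\|P-P_t\|\to0$ as $t\to0$. By Lemma \ref{lem:G}(iii),
\[
\|P_th\|_X\le t^{-1}\bigl\|G(u^{q-1}h\one_{\{u>t\}})\bigr\|_\infty.
\]
Together with Lemma \ref{lem:G}(ii), this shows that each $P_t$ is compact, which proves the claim.

On the open unit ball of $X$, define
\[
F(h):=1+h-P\bigl((1+h)^{q-1}\bigr).
\]
This map is real analytic, because the binomial series converges in the Banach algebra $X$. Moreover, $F(h)=0$ if and only if $u(1+h)\in\mathcal S$. The derivative $F'(0)=I-(q-1)P$ is a Fredholm operator. Let $N$ be its kernel, and let $Q$ be a bounded projection onto its range. By the analytic implicit function theorem \cite{BT}, the solutions of $QF(h)=0$ near $0$ form the graph of an analytic map over a neighbourhood $V$ of $0$ in $N$. We write them as $h=H(\xi)$, $\xi\in V$, where $H(0)=0$. The maps $(I-Q)F\circ H$ and
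\[
\Phi(\xi):=\int u^q(1+H(\xi))^q\d x
\]
are real analytic maps between finite-dimensional spaces.

If the proposition were false, then $0$ would lie in the closure of
\[
Z:=\{\xi\in V:(I-Q)F(H(\xi))=0,\ (\Phi(\xi)-\Phi(0))^2>0\}.
\]
Take a curve $\xi(t)$ from the curve selection lemma, and put $v_t:=u(1+H(\xi(t)))$. Both $v_t$ and $v_t^{q-1}$ are $C^1$ curves in $L^2(\Omega)$, and $v_t=G(v_t^{q-1})$ for $0\le t<1$. Differentiation gives $\dot v_t=(q-1)G(v_t^{q-2}\dot v_t)$. Since $G$ is symmetric,
\[
\int v_t^{q-1}\dot v_t\d x=(q-1)\int G(v_t^{q-1})\,v_t^{q-2}\dot v_t\d x=(q-1)\int v_t^{q-1}\dot v_t\d x.
\]
As $q\ne2$, this integral vanishes. Therefore, $\Phi(\xi(t))=\|v_t\|_q^q$ is constant on $[0,1)$, which contradicts $\xi(t)\in Z$ for $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Suppose that there are $u_i\in\mathcal S$ whose norms $\|u_i\|_q$ are bounded and pairwise distinct. By Propositions \ref{prop:compact} and \ref{prop:const}, these norms are constant along a subsequence, a contradiction. This proves the first assertion.

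Now, let $v$ be a sign-changing solution of \eqref{eq:eig}. By \eqref{eq:trunc},
\[
\Lambda_q\|v_\pm\|_q^2\le[v_\pm]^2\le\lambda\|v_\pm\|_q^q.
\]
One of the two numbers $\|v_\pm\|_q^q$ lies in $(0,1/2]$. Hence, $\lambda\ge2^{1-2/q}\Lambda_q$, and the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Apply \eqref{eq:gap} if $q\le2$, and Theorem \ref{thm:super} if $q>2$.
\end{proof}

\section{Sharpness of the results}\label{sec:ex}

In this section, $p=2$ and $0<s<1$. Let $A\subset\Omega$ be a bounded open set at positive distance from $\Omega\setminus A$. Multiplying by a cut-off function, we see that $v\one_A\in\D^{s,2}_0(A)$ for every $v\in\D^{s,2}_0(\Omega)$. Also, if $v$ and $z$ live on sets at positive distance from each other, then
\begin{equation}\label{eq:cross}
\E(v,z)=-2\iint\frac{v(y)z(x)}{|x-y|^{n+2s}}\d x\d y.
\end{equation}

\subsection{Unbounded sets and the optimal exponent}
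Let $1<q<2$ and $|\Omega|\le2|B(0,1)|$. As in the local example of \cite{BF2}, the idea is to reverse the sign of the ground state on a small ball. In the nonlocal case, the ball must also be far from the rest of $\Omega$. Put
\[
f(t):=|t|^{q-2}t,\qquad\alpha:=\frac{2s}{2-q},\qquad J(v):=\frac12[v]^2-\frac1q\|v\|_q^q.
\]
A non-zero solution $v\in\D^{s,2}_0(\Omega)$ of
\begin{equation}\label{eq:LE}
(-\Delta)^sv=f(v)\quad\text{in }\Omega
\end{equation}
corresponds to the eigenvalue $\lambda=\|v\|_q^{q-2}$, and
\begin{equation}\label{eq:J}
J(v)=-\Bigl(\frac1q-\frac12\Bigr)\lambda^{-q/(2-q)}.
\end{equation}
By \eqref{eq:FK}, $\lambda\ge\Lambda_q\ge c$. Hence, all solutions satisfy $\|v\|_1\le C_1$, where $C_1=C_1(n,s,q)$.

We use the method of sub- and supersolutions in the following form.

\begin{lem}\label{lem:order}
Let $\underline w\le\overline w$ be a subsolution and a supersolution of \eqref{eq:LE} in $\D^{s,2}_0(\Omega)$, where $\overline w=+\infty$ is also allowed. Then $J$ attains its minimum on $\{v\in\D^{s,2}_0(\Omega):\underline w\le v\le\overline w\}$, and every minimizer solves \eqref{eq:LE}.
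\end{lem}

\begin{proof}
A minimizer $v$ exists by coercivity and the compact embedding. Since $f$ is increasing, the comparison principle shows that $z:=Gf(v)$ lies between $\underline w$ and $\overline w$. By the convexity of $|t|^q$,
\[
J(z)\le\frac12[z]^2-\frac1q\|v\|_q^q-\int f(v)(z-v)\d x=J(v)-\frac12[z-v]^2.
\]
Hence, $z=v$.
\end{proof}

Next, we construct a barrier. Fix a non-zero $\psi\in C_0^\infty(B(0,1))$ with $\psi\ge0$. The function $(-\Delta)^s\psi$ is continuous, and it is negative wherever $\psi=0$. So there is $\eta>0$ such that $(-\Delta)^s\psi\le-\eta$ in $B(0,1)\cap\{\psi\le\eta\}$. Since $q<2$, for small $\epsilon>0$ the function $\phi:=\epsilon\psi$ and the number $a_0:=\epsilon\eta$ satisfy $(-\Delta)^s\phi+a_0\le\phi^{q-1}$ in all of $B(0,1)$. For a ball $B=B(x_0,r)$, put $\phi_B(x):=r^\alpha\phi((x-x_0)/r)$. As $\alpha-2s=\alpha(q-1)$,
\begin{equation}\label{eq:bump}
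(-\Delta)^s\phi_B+a_0r^{\alpha(q-1)}\le\phi_B^{q-1}\quad\text{in }B.
\end{equation}
We call a ball $B\subset\Omega$ of radius $r$ \emph{remote} if
\[
2C_1\dist(B,\Omega\setminus B)^{-n-2s}\le a_0r^{\alpha(q-1)}.
\]

\begin{lem}\label{lem:flip}
Assume that $\Omega$ contains two disjoint remote balls $B'$ and $B$, of radii $1$ and $r$. If $r\le r_0(n,s,q)$, then there is an eigenvalue $\lambda$ with
\[
\Lambda_q<\lambda\le(1+Cr^{n+\alpha q})\Lambda_q.
\]
\end{lem}

\begin{proof}
By \eqref{eq:bump}, $\phi_B+\phi_{B'}$ is a subsolution of \eqref{eq:LE}. Lemma \ref{lem:order} gives a solution $u\ge\phi_B+\phi_{B'}$. By Lemma \ref{lem:sign}, its eigenvalue is $\Lambda_q$. Put
\[
\overline w:=u\one_{\Omega\setminus B}-\phi_B,\qquad\underline w:=\phi_{B'}-u\one_{\Omega\setminus B'}.
\]
Then $\underline w\le\overline w$. Since $B$ is remote, for $x\in B$ we have
\[
0\le b(x):=2\int_{\Omega\setminus B}\frac{u(y)}{|x-y|^{n+2s}}\d y\le a_0r^{\alpha(q-1)}.
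\]
By \eqref{eq:cross} and \eqref{eq:bump},
\begin{align*}
(-\Delta)^s\overline w&=-b-(-\Delta)^s\phi_B\ge-\phi_B^{q-1}=f(\overline w)&&\text{in }B,\\
(-\Delta)^s\overline w&=u^{q-1}-(-\Delta)^s(u\one_B+\phi_B)\ge u^{q-1}=f(\overline w)&&\text{in }\Omega\setminus B.
\end{align*}
Thus, $\overline w$ is a supersolution. The same computation for $B'$ shows that $\underline w$ is a subsolution. Lemma \ref{lem:order} gives a solution $v$ between them with $J(v)\le J(\overline w)$. This solution changes sign, so its eigenvalue $\lambda$ is larger than $\Lambda_q$.

By \eqref{eq:cross}, for $z\in\D^{s,2}_0(B)$ we have
\[
J(u\one_{\Omega\setminus B}+z)=J(u\one_{\Omega\setminus B})+J(z)-\int_Bbz\d x.
\]
Taking $z=-\phi_B$ and $z=u\one_B$, we obtain
\[
J(\overline w)-J(u)\le J(\phi_B)+a_0r^{\alpha(q-1)}\|\phi_B\|_1-\inf_{z\in\D^{s,2}_0(B)}\bigl(J(z)-a_0r^{\alpha(q-1)}\|z\|_1\bigr).
\]
By scaling, the right-hand side equals $r^{n+\alpha q}$ times its value for the unit ball, which is finite. Hence, $J(v)\le J(u)+Cr^{n+\alpha q}$. Since $B'\subset\Omega$, we have $\Lambda_q\le C$, and the lemma follows from \eqref{eq:J}.
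\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $\Omega:=\bigcup_{j\ge0}B(x_j,2^{-j})$, where the centres are chosen inductively so far apart that all the balls are disjoint and remote. Then $|\Omega|\le2|B(0,1)|$. Lemma \ref{lem:flip} with $r=2^{-j}$ gives eigenvalues $\lambda_j>\Lambda_q$ that converge to $\Lambda_q$.
\end{proof}

\begin{proof}[Proof of the optimality in Theorem \ref{thm:gap}]
For large $d$, define $r<r_0$ by
\[
2C_1(d-2)^{-n-2s}=a_0r^{\alpha(q-1)},
\]
and let $\Omega:=B(0,1)\cup B(de_1,r)$. Both balls are remote. Since $c\le\Lambda_q\le C$, the number $D$ is comparable to $d$. Finally,
\[
\frac{(n+2s)(n+\alpha q)}{\alpha(q-1)}=\kappa,
\]
so $r^{n+\alpha q}\le CD^{-\kappa}$. Lemma \ref{lem:flip} completes the proof.
\end{proof}

\subsection{The endpoint exponents}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) for $q=1$]
Let $\Omega:=\bigcup_{j\ge1}B_j$, where $B_j:=B(2^{-j}e_1,r_j)$ and $r_j\le2^{-j-3}$. Then $\dist(B_l,B_k)\ge2^{-l-2}$ for $k\ne l$. The torsion function $G1$ is bounded by the maximum $C_0$ of the torsion function of $B(0,1)$. We choose the radii so small that
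\[
2C_0\sum_{l\ge1}|B_l|\,2^{(l+2)(n+2s)}\le\frac12.
\]
Put $f_j:=1-2\cdot\one_{B_j}$ and $v_j:=Gf_j$, so that $|v_j|\le G1\le C_0$. By \eqref{eq:cross}, for every $k$ we have $(-\Delta)^s(v_j\one_{B_k})=f_j+b$ in $B_k$, with $|b|\le1/2$. By comparison with the torsion function of $B_k$, we get $f_jv_j>0$ in $B_k$. Thus, $f_j=v_j/|v_j|$ in $\Omega$, and $\lambda_j:=\|v_j\|_1^{-1}$ is an eigenvalue. It is larger than $\Lambda_1$ because $v_j$ changes sign.

Since $f_j\to1$ in $L^2(\Omega)$, we have $\lambda_j\to\|G1\|_1^{-1}$. This limit equals $\Lambda_1$. Indeed, every $\zeta\in\D^{s,2}_0(\Omega)$ satisfies $\|\zeta\|_1=\E(G1,|\zeta|)\le\|G1\|_1^{1/2}[\zeta]$, with equality for $\zeta=G1$.
\end{proof}

Finally, let $n>2s$ and $q=2^*_s$. By scaling, $\Lambda_q$ equals the Sobolev constant $S$ of $\R^n$ for every open set. We use two known results. First, the extremals for $S$ are the multiples, translates, and dilates of $(1+|x|^2)^{-(n-2s)/2}$; see \cite{Li}. Second, we use the concentration-compactness principle of \cite{PP}. It states that if $\Omega$ is bounded and $v_k\rightharpoonup v$ in $\D^{s,2}_0(\Omega)$, then, along a subsequence,
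\begin{equation}\label{eq:cc}
|v_k|^q\d x\rightharpoonup\nu=|v|^q\d x+\sum_i\nu_i\delta_{x_i},\qquad\liminf_{k\to\infty}[v_k]^2\ge[v]^2+S\sum_i\nu_i^{2/q},
\end{equation}
with at most countably many distinct points $x_i$. The construction below is motivated by the existence of solutions in domains with small holes \cite{C}.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) for $q=2^*_s$]
Let $b_j:=4^{-j^2}$, $a_j:=2^{-j}b_j$, and
\[
A_j:=\{a_j<|x|<b_j\},\qquad\Omega:=\bigcup_{j\ge1}A_j.
\]
Let $\mathcal M_j$ be the set of even functions $v\in\D^{s,2}_0(\Omega)$ with $\|v\|_q=1$ and $\int_{A_j}|v|^q\d x\ge1/2$. Put $m_j:=\inf_{\mathcal M_j}[v]^2\ge S$. Points have zero capacity, so the radial extremal can be approximated by radial functions in $C_0^\infty(\R^n\setminus\{0\})$. Since $b_j/a_j\to\infty$, dilation invariance gives $m_j\to S$.

Let $v\in\D^{s,2}_0(\Omega)$ with $\|v\|_q\le1$. By \eqref{eq:cross} and H\"older's inequality,
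\begin{equation}\label{eq:split}
[v]^2\ge S\|v\one_{A_j}\|_q^2+S\|v\one_{\Omega\setminus A_j}\|_q^2-\epsilon_j,
\end{equation}
where
\[
\epsilon_j:=4\Bigl(\iint_{A_j\times(\Omega\setminus A_j)}\frac{\d x\d y}{|x-y|^{2n}}\Bigr)^{\frac{n+2s}{2n}}.
\]
The double integral is at most $C(b_{j+1}/a_j)^n+C(b_j/a_{j-1})^n$, so $\epsilon_j\to0$. Put $S^*:=2^{1-2/q}S>S$, and note that
\begin{equation}\label{eq:half}
S\theta^{2/q}\ge S^*\theta\qquad\text{for }0\le\theta\le1/2.
\end{equation}

Fix any $j$ so large that $m_j<S^*-\epsilon_j$. Let $v_k\rightharpoonup v$ be a minimizing sequence in $\mathcal M_j$ satisfying \eqref{eq:cc}, and put $\tau:=\|v\|_q^q$. The measure $\nu$ is an even probability measure with $\nu(\overline{A_j})\ge1/2$. Hence, an atom at the origin has mass at most $1/2$. The other atoms come in pairs of equal mass, so they too have mass at most $1/2$. By \eqref{eq:cc} and \eqref{eq:half},
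\begin{equation}\label{eq:mj}
m_j\ge[v]^2+S^*(1-\tau).
\end{equation}

By weak lower semicontinuity, $\int_{\Omega\setminus A_j}|v|^q\d x\le1/2$. If also $\int_{A_j}|v|^q\d x\le1/2$, then \eqref{eq:split}, \eqref{eq:half}, and \eqref{eq:mj} would give $m_j\ge S^*-\epsilon_j$, contrary to the choice of $j$. Therefore, $\int_{A_j}|v|^q\d x>1/2$. In particular, $v/\|v\|_q\in\mathcal M_j$, and so $[v]^2\ge m_j\tau^{2/q}\ge m_j\tau$. Since $m_j<S^*$, inequality \eqref{eq:mj} forces $\tau=1$.

Thus, $v$ is a minimizer at which the inequality constraint is strict. It satisfies \eqref{eq:eig} with $\lambda=m_j$ for all even test functions. For odd test functions, both sides of the weak equation vanish. Hence, $m_j$ is an eigenvalue. The extremals for $S$ vanish nowhere, so $m_j>S$. Since $m_j\to S=\Lambda_q$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM} G. Akagi, N. Ikoma, Y. Maekawa, \emph{Optimal rate of convergence to nonradial asymptotic profiles for fast diffusion in thin annuli}, arXiv:2611.39380.

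\bibitem{AS} G. Akagi, F. Salin, \emph{Energy solutions of the Cauchy-Dirichlet problem for fractional nonlinear diffusion equations}, arXiv:2403.20176.

\bibitem{ASS} G. Akagi, G. Schimperna, A. Segatti, \emph{Convergence of solutions for the fractional Cahn-Hilliard system}, J. Funct. Anal. 276 (2019); arXiv:1801.01722.

\bibitem{A} A. Ataei, \emph{Boundary behavior of solutions to fractional $p$-Laplacian equation}, arXiv:2304.03624.

\bibitem{AT} A. Ataei, A. Tavakoli, \emph{A comparison method for the fractional Laplacian and applications}, arXiv:2302.06262.

\bibitem{BDF} L. Brasco, G. De Philippis, G. Franzina, \emph{Positive solutions to the sublinear Lane-Emden equation are isolated}, Comm. Partial Differential Equations 46 (2021); arXiv:1911.09163.

\bibitem{BF1} L. Brasco, G. Franzina, \emph{Convexity properties of Dirichlet integrals and Picone-type inequalities}, Kodai Math. J. 37 (2014), 769--799.

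\bibitem{BF2} L. Brasco, G. Franzina, \emph{A pathological example in nonlinear spectral theory}, Adv. Nonlinear Anal. 8 (2019), 707--714.

\bibitem{BF3} L. Brasco, G. Franzina, \emph{An overview on constrained critical points of Dirichlet integrals}, Rend. Semin. Mat. Univ. Politec. Torino 78 (2020), 7--50.

\bibitem{BP} L. Brasco, E. Parini, \emph{The second eigenvalue of the fractional $p$-Laplacian}, Adv. Calc. Var. 9 (2016), 323--355.

\bibitem{BT} B. Buffoni, J. Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.

\bibitem{C} J.-M. Coron, \emph{Topologie et cas limite des injections de Sobolev}, C. R. Acad. Sci. Paris S\'er. I Math. 299 (1984), 209--212.

\bibitem{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{FS} E. Feireisl, F. Simondon, \emph{Convergence for semilinear degenerate parabolic equations in several space dimensions}, J. Dynam. Differential Equations 12 (2000), 647--673.

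\bibitem{FL} G. Franzina, D. Licheri, \emph{A non-local semilinear eigenvalue problem}, Fract. Calc. Appl. Anal. 25 (2022); arXiv:2207.06274.

\bibitem{Li} E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem{Lo} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES lecture notes, 1965.

\bibitem{M} M. Murata, \emph{Semismall perturbations in the Martin theory for elliptic equations}, Israel J. Math. 102 (1997), 29--60.

\bibitem{PP} G. Palatucci, A. Pisante, \emph{Improved Sobolev embeddings, profile decomposition, and concentration-compactness for fractional Sobolev spaces}, Calc. Var. Partial Differential Equations 50 (2014), 799--829.

\end{thebibliography}

\end{document}
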